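\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\uz}{{\underline{z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vir}{{\mathrm{vir}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\NHilb}{NHilb}
\DeclareMathOperator{\naNHilb}{naNHilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sg}{sg}
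\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{set}[theorem]{Setup}
\numberwithin{equation}{section}

\title{Virtual integration on the whole nested Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erczi and Minddal used the associativity equations to construct a virtual class on the nested Hilbert scheme $\NHilb^{\ud}(\A^n)$, and they found an iterated residue formula on the nilpotently filtered part of its punctual locus. We prove residue formulas on the whole nested Hilbert scheme, for every dimension vector and with no condition on the support of the integrand. Each virtual integral is a contour integral with an explicit kernel, and also a single iterated residue taken at zero and infinity. The residues at zero cannot be avoided. We then extend the class to all smooth quasi-projective varieties $X$ and prove that it is supported on subschemes with at most two points. For projective $X$, every tautological integral is the sum of a residue integrated over $X$ and a residue integrated over $X\times X$.
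\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Hilbert scheme of points on a smooth surface is smooth, and its tautological integrals are universal polynomials in Chern numbers \cite{EGL}. In higher dimension the Hilbert scheme is in general singular and reducible, so one must first choose a cycle to integrate over. Universality still holds for the Donaldson--Thomas class of a threefold \cite{Li} and for geometric subsets in any dimension \cite{Ren}, but the universal polynomials are hard to compute.

\subsection*{Residue formulas on Hilbert schemes.}
B\'erczi and Szenes \cite{BS} wrote the Thom polynomials of Morin singularities as iterated residues at infinity, and B\'erczi \cite{B1} did the same for integrals over curvilinear Hilbert schemes. Kazarian \cite{Kaz} obtained such formulas from a smooth tower of Grassmannian bundles parametrizing non-associative nilpotent algebras. All of these concern subschemes supported at one point. For the main component, formulas indexed by set partitions were put forward in \cite{BS2,B2}. They concern a different cycle from ours, and we do not use them.

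\subsection*{The associativity virtual class.}
B\'erczi and Minddal \cite{BM} extended Kazarian's space to a smooth variety $\naNHilb^{\ud}(\A^n)$ for every dimension vector $\ud=(d_0,\dots,d_r)$. The nested Hilbert scheme is the zero scheme of the associator on this variety, and so it carries a virtual class. They prove two formulas. Theorem 1.1 of \cite{BM} writes the class as a sum over torus fixed points. Theorem 1.2 of \cite{BM} replaces the sum by one iterated residue, but it requires $d_0=1$ and it integrates only over the nilpotently filtered locus
\[
\{\,I_{r+1}\subset\dots\subset I_1 \mid I_1=(x_1,\dots,x_n),\ I_1I_p\subset I_{p+1}\,\}.
\]
This locus can be very small. For $\ud=(1,k)$ it is the Grassmannian of $k$-planes in $\C^n$. The ordinary Hilbert scheme is not covered, and neither is any variety other than $\A^n$. Minddal's later paper \cite{Min} treats the whole nested Hilbert scheme of $\A^2$, but for a different obstruction theory. As far as we know, \cite{BM} contains the strongest previous results on the associativity class.

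\subsection*{Beyond the nilpotently filtered locus.}
We remove all of these restrictions. The associator is a commutator of multiplication operators, so it is traceless. This forces the virtual class onto subschemes with at most two points. The first point accounts for the residues at infinity, and the second for a residue at zero.

Several ingredients come from earlier work. We use the projective tower of \cite{Kaz,BM} and the weight calculations of \cite{BM}. We pass from Hilbert schemes to moduli of algebras as in \cite{Poo}. Our contour integral is in the spirit of the formulas for quotients in \cite{JK,MNS}, although its proof is different. A denominator $z_1\cdots z_m$ as in \eqref{eq:R} also appears in \cite{BS2,B2}. On surfaces, our support lemma is visible in Lehn's formula for tautological Chern classes \cite{Lehn}. Our universality argument adds one point at a time, as in \cite{EGL}. Another route from affine to projective varieties is the wall-crossing of \cite{Nes}.

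\subsection*{Outline of the paper.}
Section \ref{sec:results} states the results and Section \ref{sec:prelim} collects the tools. In Section \ref{sec:class} we construct the class on every smooth variety and bound its support. Section \ref{sec:loc} contains the fixed point calculations. The formulas on $\A^n$ are proved in Section \ref{sec:res}, and the formula on projective varieties in Section \ref{sec:proj}.

\section{The results}\label{sec:results}

Fix $n\ge1$ and a vector $\ud=(d_0,\dots,d_r)$ of positive integers. Put $d=d_0+\dots+d_r$ and $m=d-1$. For a smooth quasi-projective complex variety $X$ of dimension $n$, not necessarily connected, $\NHilb^{\ud}(X)$ parametrizes flags $\xi_0\subset\dots\subset\xi_r$ of finite subschemes, with $\xi_p$ of length $d_0+\dots+d_p$. The case $r=0$ is $\Hilb^d(X)$. A vector bundle $E$ on $X$ gives tautological bundles $E^{[p]}$ with fibres $H^0(\xi_p,E)$.

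Define the \emph{level} $w(l)$ of an index $0\le l\le m$ by
\[
(w(0),\dots,w(m))=(\underbrace{0,\dots,0}_{d_0},\dots,\underbrace{r,\dots,r}_{d_r}).
\]
Let $W=S_{d_0-1}\times S_{d_1}\times\dots\times S_{d_r}$ be the group of level preserving permutations of $\{1,\dots,m\}$. We write the Chern roots of $\oo^{[p]}$ as $-z_l$, $w(l)\le p$, where $z_0=0$. The \emph{kernel} of $\ud$ is the $W$-invariant rational function
\begin{equation}\label{eq:K}
K=\frac{\displaystyle\prod_{j\ne l,\ w(j)\le w(l)}(z_j-z_l)\ \prod_{i<k,\ w(j),w(k)\le w(l)}(z_i+z_j+z_k-z_l)}
{\displaystyle\prod_{i\le j,\ w(j)\le w(l)}(z_i+z_j-z_l)} .
\end{equation}
Here $i,j,k$ run through $1,\dots,m$ and $l$ runs through $0,\dots,m$.

\subsection*{The closed formula.}
Let $T=(\C^*)^n$ act on $\A^n$ with weights $s_1,\dots,s_n$, and put $\eps(z)=\prod_{a=1}^n(s_a-z)$. For $\delta>0$ set
\[
D_j=\{z\in\C:|z-j|\le j^2\delta\},\qquad \Gamma_N=\partial D_1\cup\dots\cup\partial D_N .
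\]
The symbol $\oint_{\Gamma_N}$ means that every variable runs clockwise over $\Gamma_N$, with a factor $1/2\pi i$ for each variable. Equivariant integrals are rational functions of the $s_a$, so they are determined by their values on the polydisc $|s_a-1|<\delta$.

\begin{theorem}\label{thm:A}
Let $\ud$ and $n$ be arbitrary and let $P\in\Q[s_1,\dots,s_n][z_1,\dots,z_m]^W$. If $\delta$ is sufficiently small and $|s_a-1|<\delta$ for all $a$, then
\[
\int_{[\NHilb^{\ud}(\A^n)]^{\vir}}P=\frac1{|W|\,s_1\cdots s_n}\oint_{\Gamma_4}\frac{P\,K\,d\uz}{\eps(z_1)\cdots\eps(z_m)} .
\]
\end{theorem}

The classes $P$ separate the torus fixed points, so the theorem determines the localized virtual class.

\subsection*{The iterated residue formula.}
As usual, $\Res_{z=\infty}$ is minus the coefficient of $z^{-1}$ in the expansion at infinity. We put $\Res_{z=0,\infty}=\Res_{z=0}+\Res_{z=\infty}$. In an iterated residue the variable with the largest index is treated first. Thus $\Res_{\uz=\infty}$ refers to the expansion in the domain $z_1\ll\dots\ll z_m$.

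\begin{theorem}\label{thm:B}
For every $\ud$ there is a homogeneous polynomial $Q\in\Q[z_1,\dots,z_m]$ such that
\begin{equation}\label{eq:R}
R=\frac{Q\prod_{1\le i<j\le m}(z_i^2-z_j^2)}{z_1\cdots z_m\prod_{1\le i\le j<k\le m}(z_i+z_j-z_k)}
\qquad\text{satisfies}\qquad \sum_{\sigma\in W}\sigma R=K .
\end{equation}
For any such $Q$, every $n$ and every $P$ as above,
\[
\int_{[\NHilb^{\ud}(\A^n)]^{\vir}}P=\frac1{s_1\cdots s_n}\Res_{z_1=0,\infty}\cdots\Res_{z_m=0,\infty}\frac{P\,R\,d\uz}{\eps(z_1)\cdots\eps(z_m)} .
\]
The terms with more than one residue at zero vanish, and $(s_1\cdots s_n)^2$ times the integral is a polynomial. If $d\ge2$ and $n\ge d-1$, then for some $P$ the exponent $2$ cannot be lowered.
\end{theorem}

An iterated residue at infinity of this shape is a polynomial in the $s_a$. By the last assertion, therefore, residues at infinity alone cannot give a formula for all $n$ when $d\ge2$.

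The polynomial $Q$ is independent of $n$, and \eqref{eq:R} is an explicit finite linear system for its coefficients. We have no product formula for $Q$ in general. Theorem \ref{thm:A} and formula \eqref{eq:closed} below do not involve it.

\begin{corollary}\label{cor:DT}
For $k\ge3$, the $T$-equivariant Donaldson--Thomas invariant of $\Hilb^k(\A^3)$ is not a finite sum of integrals as in Theorem \ref{thm:A}, for any dimension vectors and any $n\ge3$.
\end{corollary}

This constrains the comparison with Donaldson--Thomas theory proposed in \cite[Section 1]{BM}. It does not exclude integrands with denominators, products of integrals, or identities on the Calabi--Yau subtorus.

\subsection*{Projective varieties.}
In Section \ref{sec:class} we define $[\NHilb^{\ud}(X)]^{\vir}$ for every $X$. Let $P$ be a polynomial in the Chern classes of the bundles $E^{[p]}$, for finitely many bundles $E$. Write the Chern roots of $E^{[p]}$ formally as $\theta^{(l)}-z_l$, $w(l)\le p$, where $\theta^{(l)}$ runs through a copy of the Chern roots of $E$.

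On $X\times X$, let $s',\theta'$ and $s'',\theta''$ be the Chern roots of $T_X$ and $E$ on the two factors. Put $\eps'(z)=\prod_a(s'_a-z)$ and $\eps''(z)=\prod_a(s''_a-z)$. For $S\subset\{1,\dots,m\}$, let $P_S$ be the result of setting $\theta^{(l)}=\theta''$ for $l\in S$ and $\theta^{(l)}=\theta'$ otherwise. For $1\le b\le m$ define
\[
J_b=\{l\ge1: l\ne b,\ w(l)\ge w(b)\},\qquad R_b=(z_bR)|_{z_b=0},\qquad K_b=(z_bK)|_{z_b=0}.
\]
Finally, with $l$ running through $1,\dots,m$, put
\[
\Phi=\frac{P_\varnothing}{\prod_{l}\eps'(z_l)},\qquad
\Phi_b=\frac1{2^{|J_b|}}\sum_{S\subset J_b}\frac{P_{S\cup\{b\}}|_{z_b=0}}{\prod_{l\in S}\eps''(z_l)\prod_{l\notin S\cup\{b\}}\eps'(z_l)} .
\]

\begin{theorem}\label{thm:C}
With rational coefficients, $[\NHilb^{\ud}(X)]^{\vir}$ is pushed forward from the locus where $\xi_r$ has at most two points in its support. If $X$ is projective, then
\[
\int_{[\NHilb^{\ud}(X)]^{\vir}}P=\int_X\beta_1+\int_{X\times X}\beta_2,
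\]
where
\[
\beta_1=\Res_{\uz=\infty}\Phi R\,d\uz,\qquad \beta_2=\sum_{b=1}^m\Res_{\uz=\infty}\Phi_bR_b\,d\uz ,
\]
and the $b$-th residue is taken in the variables other than $z_b$. These polynomials have the closed forms
\begin{equation}\label{eq:closed}
\beta_2=\frac1{|W|}\sum_{b=1}^m\oint_{\Gamma_4}\Phi_bK_b\,d\uz,\qquad
\beta_1=\frac1{|W|}\oint_{\Gamma_4}\Phi K\,d\uz-\frac{\beta_2^{\mathrm{diag}}}{s'_1\cdots s'_n}.
\end{equation}
In \eqref{eq:closed} the $s'_a,s''_a$ are complex variables near $1$, and $\beta_2^{\mathrm{diag}}$ is $\beta_2$ at $s''=s'$, $\theta''=\theta'$.
\end{theorem}

In particular, the integrals have degree at most two in the Chern numbers, however large $d$ is.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chow groups and virtual localization}
All Chow groups have rational coefficients. For quotient stacks we use the groups of \cite{EG1}. In each degree they are computed on an \emph{approximation}: a scheme which is open in a vector bundle over the stack, with complement of large codimension. The operations of \cite{Ful} are then available, and a surjective projective morphism induces a surjection of Chow groups. If a torus acts with proper fixed locus, integrals are defined by localization, and they commute with proper pushforward.

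For a virtual torus representation $U=\sum n_\alpha t^\alpha$ with $n_0\le0$, put $e(-U)=\prod\alpha^{-n_\alpha}$. This is zero exactly when $n_0<0$. We need the following case of virtual localization.

\begin{prop}[\cite{GP}; see also {\cite[Section 2.3]{BM}}]\label{prop:GP}
Let $Z$ be the zero scheme of an invariant section of an equivariant bundle $F$ on a smooth variety $Y$ with a torus action. Let $[Z]^{\vir}$ be the localized Euler class. Suppose that the fixed scheme of $Z$ is finite and reduced. Then at each fixed point $x$ the zero weight has multiplicity at most $0$ in $T_x^{\vir}=T_xY-F_x$, and
\[
\int_{[Z]^{\vir}}\alpha=\sum_x\alpha|_x\,e(-T_x^{\vir}).
\]
\end{prop}

\subsection{Cones}
Let $\Gm$ act by scaling on a cone $C$ over a scheme $S$, with equivariant parameter $\hbar$. By the localization theorem \cite{EG2}, the zero section induces an isomorphism
\[
0_*:A_*(S)[\hbar^{\pm1}]\to A^{\Gm}_*(C)[\hbar^{-1}].
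\]
Denote its inverse by $\sg$. For a vector bundle $F$ of rank $f$ put $e_\hbar(F)=\sum_ic_i(F)\hbar^{f-i}$. The next lemma restates standard properties of Segre classes \cite[Chapter 4]{Ful}.

\begin{lemma}\label{lem:cone}
Let $\alpha\in A_*^{\Gm}(C)$.
\begin{enumerate}
\item If a morphism of cones $\phi:\widetilde C\to C$ is an equivariant torsor under a vector bundle $F$ on $S$, then $\sg(\phi^*\alpha)=\sg(\alpha)/e_\hbar(F)$.
\item Suppose that $C$ embeds in a vector bundle. Then the restriction of $\alpha$ to $\PP(C)=(C\setminus 0)/\Gm$ pushes forward to the coefficient of $\hbar^{-1}$ in $\sg(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\alpha=0_*\gamma$. Then $\phi^*\alpha$ comes from the pullback of $\gamma$ to $\phi^{-1}(0)=F$. By the self-intersection formula this pullback is $0_*(\gamma/e_\hbar(F))$.

Both sides of (2) are compatible with closed immersions, so we may assume that $C$ is a vector bundle $F$ and that $\alpha$ is the pullback of $\hbar^j\gamma$. Then $\sg(\alpha)=\hbar^j\gamma/e_\hbar(F)$. As $\hbar$ restricts to $c_1(\oo(1))$, the claim is the projective bundle formula.
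\end{proof}

The operator $\sg$ commutes with flat base change. Through approximations, it and the lemma extend to quotient stacks $S$, where the values of $\sg$ are Laurent series in $\hbar^{-1}$.

\subsection{Contours and residues}
From now on we use the products
\[
\Delta=\prod_{i<j}(z_i-z_j),\qquad \Pi=\prod_{i<j}(z_i+z_j),\qquad \Theta=\prod_{i\le j<k}(z_i+z_j-z_k),
\]
with indices in $\{1,\dots,m\}$. Whenever $\Gamma_N$ occurs we assume $4N^2\delta<1$. The discs $D_1,\dots,D_N$ are then disjoint and do not contain $0$. Since $i^2+j^2<(i+j)^2$, they have the following property.
\begin{itemize}
\item[($*$)] If $u\in D_i$ and $v\in D_j$, then $u+v$ lies in no $D_k$ with $k\ne i+j$. If $i+j\le N$, it lies in the interior of $D_{i+j}$.
\end{itemize}
In particular, no denominator in \eqref{eq:K} or \eqref{eq:R} vanishes on $\Gamma_N^m$.

\begin{lemma}\label{lem:contour}
Let $N\ge2^{m-1}$ and let $F\in\C[z_1,\dots,z_m]$. For each $l$, let $\eps_l\in\C[z_l]$ have all its roots in the interior of $D_1$.
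\begin{enumerate}
\item For $G=F/\Theta$ we have
\[
\oint_{\Gamma_N}\frac{G\,d\uz}{\prod_l\eps_l}=\Res_{\uz=\infty}\frac{G\,d\uz}{\prod_l\eps_l}.
\]
\item Let $G=F\Delta\Pi/(z_1\cdots z_m\Theta)$. Then $G_b=(z_bG)|_{z_b=0}$ is a function of type \textup{(1)} in the remaining variables, and
\[
\oint_{\Gamma_N}\frac{G\,d\uz}{\prod_l\eps_l}
=\Res_{z_1=0,\infty}\cdots\Res_{z_m=0,\infty}\frac{G\,d\uz}{\prod_l\eps_l}
=\Res_{\uz=\infty}\frac{G\,d\uz}{\prod_l\eps_l}+\sum_{b=1}^m\frac1{\eps_b(0)}\Res_{\uz=\infty}\frac{G_b\,d\uz}{\prod_{l\ne b}\eps_l}.
\]
In the middle expression, the terms with two or more residues at zero vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the claim about $G_b$. At $z_b=0$, the factors of $\Theta$ containing $z_b$ become
\[
z_i+z_j\ \ (i\le j<b),\qquad z_j-z_k\ \ (j\ne b,\ k>j,\ k>b),\qquad -z_k\ \ (k>b),
\]
each occurring once. Their product, multiplied by $\prod_{l\ne b}z_l$, divides
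\[
(\Delta\Pi)|_{z_b=0}=\pm\prod_{l\ne b}z_l^2\prod_{i<j,\ i,j\ne b}(z_i-z_j)(z_i+z_j).
\]
So $G_b$ is of type (1).

Now split either integral into integrals over the tori $\partial D_{g_1}\times\dots\times\partial D_{g_m}$. Suppose that some $g_k$ is neither $1$ nor of the form $g_i+g_j$ with $i\le j<k$. By ($*$), the integrand is holomorphic in $z_k\in D_{g_k}$ when the other variables lie on their circles, so this torus contributes zero. By induction on $k$, the remaining tori satisfy $g_k\le2^{k-1}$. We may therefore let $z_k$ run over $\Gamma_{2^{k-1}}$.

Integrate first in $z_m$. By ($*$), its contour encloses all finite poles except a possible pole at $0$. The integration is thus the operator $\Res_{z_m=0,\infty}$. The denominator factors containing $z_m$ have constant leading coefficients in $z_m$. Hence the residue at infinity is an integrand of the same type in $z_1,\dots,z_{m-1}$. The residue at zero vanishes for type (1). For type (2) it equals $G_m/(\eps_m(0)\prod_{l<m}\eps_l)$, which is of type (1).

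The lemma follows by induction on $m$, since setting $z_b=0$ commutes with expanding at infinity in $z_m,\dots,z_{b+1}$.
\end{proof}

\section{Construction of the virtual class on a smooth variety}\label{sec:class}

In this section we view the construction of \cite{BM} as a class on a stack of algebras. This extends it to every $X$ and lets us study its support independently of $X$.

\subsection{The definition}
Let $\cA_{\ud}$ be the stack of locally free, commutative, unital, not necessarily associative algebras $\cV$ of rank $d$, with ideals $\cV=\cV_0\supset\dots\supset\cV_{r+1}=0$ such that $\cV_p/\cV_{p+1}$ is locally free of rank $d_p$.

Take a vector space $V$ with basis $v_0,\dots,v_m$, filtered by $V_p=\langle v_l:w(l)\ge p\rangle$. Let $M$ be the affine space of commutative products on $V$ with unit $v_0$ for which the $V_p$ are ideals. Let $G$ be the group of filtered automorphisms of $V$ fixing $v_0$. Then $\cA_{\ud}=[M/G]$. If the diagonal torus $H\subset G$ acts on $v_l$ with weight $-z_l$, then $A^*(\cA_{\ud})=\Q[z_1,\dots,z_m]^W$.

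Put $\overline\cV=\cV/\oo\cdot1$. The associativity bundle $\cE$ of \cite[Section 3.5]{BM} consists of the trilinear maps $\overline\cV^{\otimes3}\to\cV$ which are alternating in the first and third arguments, and whose value lies in $\cV_p$ whenever one argument comes from $\cV_p$. The associator $(ab)c-a(bc)$ is a section of $\cE$. Its zero locus is the stack $\cB_{\ud}$ of associative algebras. Let $[\cB_{\ud}]^{\vir}$ be its localized Euler class.

Put $U_p=\sum_{j\ge1,\,w(j)\le p}t^{z_j}$. The $H$-character of $TM-\operatorname{Lie}G-\cE$ is
\begin{equation}\label{eq:Xi}
\Xi=\sum_{l=0}^mt^{-z_l}\left(\Sym^2U_{w(l)}-U_{w(l)}-\Lambda^2U_{w(l)}\cdot U_{w(l)}\right).
\end{equation}
The kernel $K$ is $e(-\Xi)$ with the $m$ zero weights omitted.

Sending a flag to $\oo_{\xi_r}$, with the ideals of the $\xi_p$, defines a representable morphism
\[
\NHilb^{\ud}(X)\to\cB_{\ud}.
\]
Its fibre over a family of algebras $\cV$ is the open set of closed immersions in the scheme of maps $\Spec\cV\to X$. As $X$ is smooth, the infinitesimal lifting criterion shows that the morphism is smooth, with relative tangent bundle $T_X^{[r]}$. We write $\zeta_X$ for the flat pullback of $\zeta\in A_*(\cB_{\ud})$. If a torus acts on $X$, the morphism is invariant and $\zeta_X$ is an equivariant class.

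\begin{defi}
We set $[\NHilb^{\ud}(X)]^{\vir}=([\cB_{\ud}]^{\vir})_X$.
\end{defi}

The variety $\naNHilb^{\ud}(\A^n)$ is the open subset of generating tuples in the bundle $\cV^{\oplus n}$ over $\cA_{\ud}$. Localized Euler classes commute with flat pullback, so for $X=\A^n$ our class is the class of \cite{BM}.

\begin{lemma}\label{lem:zero}
Let $X\subset X'$ be the zero scheme of a transverse section of a bundle $F$. Then $\NHilb^{\ud}(X)$ is the zero scheme of the induced section of $F^{[r]}$ on $\NHilb^{\ud}(X')$. The associated refined Gysin map takes $[\NHilb^{\ud}(X')]^{\vir}$ to $[\NHilb^{\ud}(X)]^{\vir}$.
\end{lemma}

\begin{proof}
The induced section vanishes exactly when $\xi_r\subset X$. Both nested Hilbert schemes are smooth over $\cB_{\ud}$, and their relative dimensions differ by the rank of $F^{[r]}$. Hence the section is regular, and \cite[Proposition 6.5(a)]{Ful} applies.
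\end{proof}

\subsection{The support}

\begin{lemma}\label{lem:trace}
There is a class $\zeta'\in A_*(\cB_{\ud})$ with $[\cB_{\ud}]^{\vir}=\Pi\cap\zeta'$.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Define $\tau:\cE\to\Lambda^2\overline\cV^\vee$ by letting $\tau(\phi)(a,c)$ be the trace of the endomorphism $b\mapsto\phi(a,b,c)$ of $\cV$. This map is surjective, because a form $\omega$ is the image of $\phi(a,b,c)=\omega(a,c)\,v_m^*(b)\,v_m$.

For the associator, the endomorphism is the commutator of multiplication by $c$ and multiplication by $a$. Its trace is zero, so the associator is a section of $\ker\tau$. Let $\zeta'$ be its localized Euler class in that bundle. The excess intersection formula gives $[\cB_{\ud}]^{\vir}=e(\Lambda^2\overline\cV^\vee)\cap\zeta'$, and this Euler class is $\Pi$.
\end{proof}

Let $\cF_m=\cB_{(1,\dots,1)}$, with $m+1$ entries. Forgetting ideals gives a morphism $\pi:\cF_m\to\cB_{\ud}$. It is projective, since $\cF_m$ is closed in a flag bundle. It is surjective, since a flag of ideals can be refined to a composition series. We fix a homogeneous class $\zeta\in A_*(\cF_m)$ with $\pi_*\zeta=\zeta'$. Then
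\begin{equation}\label{eq:lift}
[\cB_{\ud}]^{\vir}=\pi_*(\Pi\cap\zeta).
\end{equation}
On $\cF_m$ we have line bundles $\cL_l=\cV_l/\cV_{l+1}$ with $c_1(\cL_l)=-z_l$. The algebra acts on $\cL_l$ through a homomorphism $\chi_l:\cV\to\oo$. At a geometric point, $\chi_0,\dots,\chi_l$ list the points of $\Spec\cV/\cV_{l+1}$, with repetitions. Let $\cD_{il}$ be the closed substack where $\chi_i=\chi_l$, and put $\cD_l=\bigcup_{i<l}\cD_{il}$.

\begin{lemma}\label{lem:support}
For $S\subset\{1,\dots,m\}$, the class $\prod_{l\in S}z_l\cap\zeta$ is pushed forward from $\bigcap_{l\in S}\cD_l$. On this locus $\Spec\cV$ has at most $d-|S|$ points.
\end{lemma}

\begin{proof}
The homomorphism $\chi_l$ kills $\cV_{l+1}$, so it defines a section of $\cL_l^\vee$. This section vanishes at a point exactly when $\chi_l$ factors through $\cV/\cV_l$, that is, on $\cD_l$. Apply the localized Euler class of $\bigoplus_{l\in S}\cL_l^\vee$ to $\zeta$. For the last claim, note that each $\chi_l$ with $l\in S$ repeats an earlier point.
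\end{proof}

\begin{corollary}\label{cor:support}
The class $[\NHilb^{\ud}(X)]^{\vir}$ is pushed forward from the locus where $\xi_r$ has at most two points.
\end{corollary}

\begin{proof}
The polynomial $\Pi$ vanishes when two variables are zero, so each of its monomials involves at least $m-1$ variables. Apply Lemma \ref{lem:support} to \eqref{eq:lift} and pull back to $\NHilb^{\ud}(X)$.
\end{proof}

\section{Virtual localization}\label{sec:loc}

In this section we compute the fixed point contributions on one and on two copies of $\A^n$.

\subsection{The fixed points}

\begin{set}\label{set:fixed}
Let $X$ be $\A^n$, or the disjoint union of two copies of $\A^n$ with independent torus weights $s'$ and $s''$. A fixed point $\lambda$ of $\NHilb^{\ud}(X)$ is a flag of monomial ideals. The algebra $\oo_{\xi_r}$ has a basis of monomials, each living on one copy. The level of a monomial is the least $p$ for which it is non-zero on $\xi_p$.

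An \emph{enumeration} of $\lambda$ numbers this basis by $0,\dots,m$, so that monomial $l$ has level $w(l)$ and monomial $0$ is constant. Let $-u_l$ be the weight of monomial $l$, and let $T_{(l)}$ be the tangent space at the origin of its copy. Put
\begin{equation}\label{eq:Tvir}
T^{\vir}_\lambda=\sum_{l=0}^mt^{-u_l}T_{(l)}+\Xi|_{z=u}.
\end{equation}
\end{set}

\begin{lemma}\label{lem:loc}
The zero weight has multiplicity at most $0$ in $T_\lambda^{\vir}$, and
\[
\int_{[\NHilb^{\ud}(X)]^{\vir}}P=\sum_\lambda P|_\lambda\,e(-T^{\vir}_\lambda).
\]
\end{lemma}

\begin{proof}
The fixed scheme of a nested Hilbert scheme of affine space is finite and reduced. For one copy we apply Proposition \ref{prop:GP} to $\cE$ on $\naNHilb^{\ud}(\A^n)$, as in \cite[Section 5]{BM}.

For two copies, let $X'=\A^n\times\A^n\times\{0,1\}\subset\A^{2n+1}$, where the torus has weights $s',s'',0$. By Lemma \ref{lem:zero}, $[\NHilb^{\ud}(X')]^{\vir}$ is a localized Euler class of $\cE\oplus\cV$ on $\naNHilb^{\ud}(\A^{2n+1})$. Its fixed scheme is again finite and reduced. So Proposition \ref{prop:GP} gives the formula for $X'$.

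Now $X=(\A^n\times0\times\{0\})\sqcup(0\times\A^n\times\{1\})$ is cut out of $X'$ by an invariant transverse section of a bundle $F$ of rank $n$. By Lemma \ref{lem:zero} we must insert $e(F^{[r]})$. This class vanishes at fixed points outside $\NHilb^{\ud}(X)$, where the invariant section is non-zero. At the other fixed points $F^{[r]}$ has no zero weight, and $T_{X'}^{[r]}-F^{[r]}=T_X^{[r]}$. This gives \eqref{eq:Tvir}.
\end{proof}

The next lemma is the part of the admissibility criterion of \cite[Section 5.3]{BM} that we need. We include a proof.

\begin{lemma}\label{lem:four}
Let $X=\A^n$. If $e(-T_\lambda^{\vir})\ne0$, then every monomial in the basis has degree at most $4$.
\end{lemma}

\begin{proof}
Let $a,b,c$ denote non-constant monomials. By \eqref{eq:Xi} and \eqref{eq:Tvir}, the multiplicity of the zero weight is a sum of terms $\mu(f)$ over the basis monomials $f$. Here $\mu(f)=0$ if $\deg f\le1$, and otherwise
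\[
\mu(f)=\#\{\{a,b\}:ab=f\}-1-\#\{(\{a,b\},c):a\ne b,\ abc=f\}.
\]
Choose a variable $x$ dividing $f$. Each factorization other than $\{x,f/x\}$ can be written as $\{xc,b\}$ with $b\ne x$. Fix one such expression and send it to $(\{x,b\},c)$. This map is injective, so $\mu(f)\le0$.

If some basis monomial has degree at least $5$, then one of them, $f$, has degree exactly $5$. If $f=x^5$, then $\mu(f)=2-1-2<0$. Otherwise $f=ybc$, where $y\ne x$ is a variable and $b,c$ have degree two. Then $(\{y,b\},c)$ is not in the image, and again $\mu(f)<0$.
\end{proof}

\subsection{The weights at a second point}
A second point of the support gives a second zero among the $u_l$. Fix $b\ge1$ and put $p=w(b)$. Let $\Xi^<$ and $K^<$ be the character and the kernel of $(d_0,\dots,d_{p-1})$, with $\Xi^<=0$ and $K^<=1$ if $p=0$.

At $z_b=0$ we have $U_q=1+U'_q$ for $q\ge p$, where $U'_q$ omits the index $b$. Using
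\[
\Sym^2(1+U)=1+U+\Sym^2U,\qquad \Lambda^2(1+U)=U+\Lambda^2U,\qquad U^2=\Sym^2U+\Lambda^2U,
\]
we obtain
\begin{equation}\label{eq:Xib}
\Xi|_{z_b=0}=\Xi^<-\sum_{w(l)\ge p}t^{-z_l}\left(U'_{w(l)}+2\Lambda^2U'_{w(l)}+\Lambda^2U'_{w(l)}\cdot U'_{w(l)}\right)\Big|_{z_b=0}.
\end{equation}
The identically zero weights in the last sum are $z_l-z_l$ for $l\in J_b$. Let $h_b$ be the product of all its other weights. This is a non-zero polynomial.

\begin{lemma}\label{lem:Kb}
We have $K_b=2^{|J_b|-\kappa}K^<h_b$, where $\kappa=1$ if $p=0$ and $\kappa=0$ otherwise.
\end{lemma}

\begin{proof}
The only non-zero multiples of $z_b$ among the weights of $\Xi$ are $z_b$ and $2z_b$.

The weight $z_b$ occurs positively as $z_b+z_l-z_l$ for $l\in J_b\cup\{b\}$, and negatively as $z_b-z_0$ if $p=0$. The weight $2z_b$ occurs negatively as $z_b+z_b+z_l-z_l$, once for each $l\in J_b$, and positively as $z_b+z_b-z_0$ if $p=0$. Together they contribute
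\[
z_b^{-|J_b|-1+\kappa}(2z_b)^{|J_b|-\kappa}=2^{|J_b|-\kappa}/z_b
\]
to $K$. All other factors remain non-zero at $z_b=0$, and by \eqref{eq:Xib} they give $K^<h_b$.
\end{proof}

\section{Iterated residue formula}\label{sec:res}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}. After multiplication by $z_1\cdots z_m$, the virtual class lifts to the stack of nilpotent algebras with a full flag, where integrals are residues at infinity. The contour integral then lets us divide by $z_1\cdots z_m$ again.

\subsection{The numerator}
Let $\cN\subset\cA_{(1,\dots,1)}$ be the closed substack where $\cV_1\cV_l\subset\cV_{l+1}$ for all $l$. Let $B\subset G$ be the stabilizer of the full coordinate flag. Then $\cN=[M^{\mathrm{nil}}/B]$, where $M^{\mathrm{nil}}$ is a vector space with Euler class $\Theta$. In particular $A^*(\cN)=\Q[z_1,\dots,z_m]$.

On $\bigcap_{l=1}^m\cD_l$ all the $\chi_l$ agree pointwise, so as a set this locus is $\cF_m\cap\cN$. By Lemma \ref{lem:support}, $z_1\cdots z_m\cap\zeta$ is the pushforward of a homogeneous class $\zeta_0\in A_*(\cF_m\cap\cN)$. Define $Q$ to be the pushforward of $\zeta_0$ to $\cN$.

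\begin{prop}\label{prop:Q}
The polynomial $Q$ satisfies \eqref{eq:R}.
\end{prop}

\begin{proof}
The forgetful morphism $\nu:\cN\to\cA_{\ud}$ is projective, since $\cN$ is closed in a flag bundle. Multiply \eqref{eq:lift} by $z_1\cdots z_m$ and push forward to $\cA_{\ud}$. This gives
\[
\nu_*(Q\Pi)=z_1\cdots z_m\,e(\cE).
\]
Over $M$, the morphism $\nu$ becomes $G\times^BM^{\mathrm{nil}}\to M$. The target has one $H$-fixed point, and the fixed points of the source are indexed by $W$. Write $\mathfrak g,\mathfrak b,\mathfrak h$ for the Lie algebras of $G,B,H$. We have $e(\mathfrak b/\mathfrak h)=\Delta$. So the tangent space at the identity coset has Euler class $\Theta\,e(\mathfrak g/\mathfrak h)/\Delta$, and $e(\mathfrak g/\mathfrak h)$ is $W$-invariant. Localization now gives
\[
\sum_{\sigma\in W}\sigma\!\left(\frac{Q\Pi\Delta}{\Theta}\right)=\frac{e(\mathfrak g/\mathfrak h)\,\nu_*(Q\Pi)}{e(TM)}=z_1\cdots z_m\,K .\qedhere
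\]
\end{proof}

\subsection{The projective tower}
Let $Y_k$ be the punctual non-associative Hilbert scheme of $\A^n$ for the full flag of length $k+1$. It parametrizes algebras with $\cV_1\cV_l\subset\cV_{l+1}$, together with $n$ generators lying in $\cV_1$. We use the following description from \cite[Section 4.3]{BM}, which adapts \cite{Kaz}. The space $Y_0$ is a point. The morphism $Y_k\to Y_{k-1}$ is the projective bundle of rank one quotients of the kernel of the surjection
\[
(\C^n)^\vee\otimes\oo\ \oplus\ \Sym^2\cV_1\longrightarrow\cV_1 ,
\]
and $\cL_k$ is the universal quotient. By the projective bundle formula, pushforward along this morphism is
\begin{equation}\label{eq:tower}
F\longmapsto\Res_{z_k=\infty}\frac{F\,\prod_{1\le i<k}(z_i-z_k)\,dz_k}{\eps(z_k)\prod_{1\le i\le j<k}(z_i+z_j-z_k)} .
\end{equation}

\begin{prop}\label{prop:contour}
Let $N\ge4$, let $\delta$ be sufficiently small, and let $|s_a-1|<\delta$. For every solution $R$ of \eqref{eq:R} and every $W$-invariant polynomial $P$,
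\[
s_1\cdots s_n\int_{[\NHilb^{\ud}(\A^n)]^{\vir}}P=\oint_{\Gamma_N}\frac{PR\,d\uz}{\prod_l\eps(z_l)}=\frac1{|W|}\oint_{\Gamma_N}\frac{PK\,d\uz}{\prod_l\eps(z_l)} .
\]
\end{prop}

\begin{proof}
The second equality holds because $P$ and the contour are $W$-invariant. It is therefore enough to prove the first for the $Q$ constructed above. The contour integrals are holomorphic in $s$, so we may take $s$ generic.

Since $\cV=\oo\oplus\cV_1$ on $\cN$, the preimage of $\cN$ in $\naNHilb^{(1,\dots,1)}(\A^n)$ is $\A^n\times Y_m$. By \eqref{eq:lift} and the definition of $Q$,
\[
\int_{[\NHilb^{\ud}(\A^n)]^{\vir}}z_1\cdots z_mP=\int_{\A^n\times Y_m}PQ\Pi .
\]
Choose $N'\ge\max(N,2^{m-1})$. By \eqref{eq:tower} and Lemma \ref{lem:contour}(1),
\begin{equation}\label{eq:times}
s_1\cdots s_n\int_{[\NHilb^{\ud}(\A^n)]^{\vir}}z_1\cdots z_mP
=\Res_{\uz=\infty}\frac{PQ\Pi\Delta\,d\uz}{\Theta\prod_l\eps(z_l)}
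=\oint_{\Gamma_{N'}}\frac{z_1\cdots z_mPR\,d\uz}{\prod_l\eps(z_l)} .
\end{equation}
By Runge's theorem there are polynomials $f_j(z)$ converging uniformly to $1/z$ on $D_1,\dots,D_N$ and to $0$ on $D_{N+1},\dots,D_{N'}$. Apply \eqref{eq:times} to $P\prod_lf_j(z_l)$ and let $j\to\infty$. The right side tends to the required integral over $\Gamma_N$.

The left side is the finite sum of Lemma \ref{lem:loc}. By Lemma \ref{lem:four}, at a contributing fixed point each of $u_1,\dots,u_m$ is a sum of between one and four of the $s_a$. So $u_l\in D_1\cup\dots\cup D_4$ and $u_lf_j(u_l)\to1$. Hence the left side tends to $s_1\cdots s_n\int P$.
\end{proof}

Theorem \ref{thm:A} is the case $N=4$.

\subsection{The residue formula}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:Q} gives the existence of $Q$. Apply Proposition \ref{prop:contour} with $N$ large, and then Lemma \ref{lem:contour}(2). This gives the residue formula and the vanishing of the terms with two zeros. It also gives
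\begin{equation}\label{eq:affine}
\int_{[\NHilb^{\ud}(\A^n)]^{\vir}}P=\frac{\beta_1}{s_1\cdots s_n}+\frac{\beta_2^{\mathrm{diag}}}{(s_1\cdots s_n)^2},
\end{equation}
where
\[
\beta_1=\Res_{\uz=\infty}\frac{PR\,d\uz}{\prod_l\eps(z_l)},\qquad
\beta_2^{\mathrm{diag}}=\sum_b\Res_{\uz=\infty}\frac{P|_{z_b=0}\,R_b\,d\uz}{\prod_{l\ne b}\eps(z_l)} .
\]
Both are polynomials in $s$.

It remains to find a double pole when $m\ge1$ and $n\ge m$. By Lemma \ref{lem:contour}(1) and symmetrization,
\[
\beta_2^{\mathrm{diag}}=\frac1{|W|}\sum_b\oint_{\Gamma_N}\frac{P|_{z_b=0}\,K_b\,d\uz}{\prod_{l\ne b}\eps(z_l)}.
\]
Take $P=P'\prod_{w(l)>w(1)}z_l$ with $P'$ invariant. Only the terms with $w(b)=w(1)$ survive, and they are all equal. For $b=1$ we have $K^<=1$, so $K_1$ is a non-zero polynomial by Lemma \ref{lem:Kb}. Thus $\beta_2^{\mathrm{diag}}$ is a positive multiple of
\[
\sum_{a_2,\dots,a_m=1}^n\frac{(PK_1)(0,s_{a_2},\dots,s_{a_m})}{\prod_{l=2}^m\prod_{a\ne a_l}(s_a-s_{a_l})}.
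\]
Specialize this identity to $s_n=0$ and generic $s_1,\dots,s_{n-1}$. Choose $P'\in\C[\uz]^W$ equal to $1$ on the $W$-orbit of $(0,s_1,\dots,s_{m-1})$ and to $0$ at the other points occurring in the sum. The surviving terms differ by elements of $W$ fixing the index $1$, so they are equal, and they are non-zero. By linearity some $P'$ with rational coefficients also gives a non-zero sum. For this choice $s_n$ does not divide $\beta_2^{\mathrm{diag}}$, and \eqref{eq:affine} has a double pole along $s_n=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DT}]
By \cite[Theorem 1]{MNOP}, the invariant is the coefficient of $q^k$ in $\mathsf M(-q)^x$, where $\mathsf M(q)=\prod_{j\ge1}(1-q^j)^{-j}$ and
\[
x=-\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{s_1s_2s_3}.
\]
This coefficient is a polynomial of degree $k$ in $x$, so it has a pole of order $k$ along $s_1=0$. By Theorem \ref{thm:B}, the virtual integrals have poles of order at most two.
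\end{proof}

\begin{exmp}\label{ex:three}
For a full flag, $W$ is trivial and $R=K$. For $\Hilb^2$ we have $R=1/(2z_1)$. For $\Hilb^3$ one solution of \eqref{eq:R} is
\[
R=\frac{(2z_1+z_2)(z_1+2z_2)(z_1^2-z_2^2)}{3z_1z_2(2z_1-z_2)}=\frac{z_2}{3y}\,(2+9y+18y^2+31y^3+\cdots),\qquad y=\frac{z_1}{z_2}.
\]
Take $n=3$ and $P=(z_1z_2)^3$, so that the residues at zero vanish. Let $\mathsf e_i$ and $\mathsf h_i$ be the elementary and complete symmetric functions of $s$. Then
\[
\int_{[\Hilb^3(\A^3)]^{\vir}}P=\frac{11\mathsf h_3+9\mathsf h_1\mathsf h_2}{\mathsf e_3}=\frac{20\mathsf e_1^3-31\mathsf e_1\mathsf e_2+11\mathsf e_3}{\mathsf e_3}.
\]
This agrees with the fixed point computation in \cite[Section 5.4]{BM}.
\end{exmp}

\begin{remark}
Let $d_0=1$. An integral over the nilpotently filtered locus is obtained by multiplying $P$ by the Euler class
\[
s_1\cdots s_n\prod_{i\le j,\ w(j)=w(k)}(z_i+z_j-z_k)
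\]
of the bundle cutting it out \cite[Section 6.1]{BM}. The integrand of Proposition \ref{prop:contour} with kernel $K$ is then of type (1) in Lemma \ref{lem:contour}. We recover \cite[Theorem 1.2]{BM}, with a prefactor $1/(d_1!\cdots d_r!)$ which should be added to the statement there. Indeed, for $\ud=(1,k)$ the residue counts each fixed point of the Grassmannian $k!$ times.
\end{remark}

\section{The formula on projective varieties}\label{sec:proj}

In this section we prove Theorem \ref{thm:C}. We first show that the integrals are given by universal polynomials. We then identify these polynomials on disjoint unions of affine spaces.

\subsection{Universality}
Let $X_k$ be the nested Hilbert scheme of full flags of length $k+1$. It is smooth over $\cF_k$. The homomorphisms $\chi_l$ define points $x_l:X_k\to X$, and $\mathbf x=(x_0,\dots,x_k):X_k\to X^{k+1}$ is proper. For a set partition $\varpi$ of $\{0,\dots,k\}$, let $\iota_\varpi:X^{\varpi}\to X^{k+1}$ be the corresponding diagonal.

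\begin{prop}\label{prop:univ}
Fix $n$ and $\alpha\in A_*(\cF_k)$. There are polynomials $B_\varpi$ in the Chern classes of the tangent bundles of the factors of $X^\varpi$ such that
\[
\mathbf x_*\alpha_X=\sum_\varpi\iota_{\varpi*}B_\varpi
\]
for every smooth quasi-projective $X$ of dimension $n$. The same formula holds equivariantly for every torus action on $X$.
\end{prop}

\begin{proof}
The case $k=0$ is clear, as $\cF_0$ is a point. For $k\ge1$ consider the proper morphism $\rho:X_k\to X_{k-1}\times X$ which records the shorter flag and the last point. By induction, it suffices to show that $\rho_*\alpha_X$ is a finite sum of classes
\begin{equation}\label{eq:step}
\eta_X\times[X]\qquad\text{and}\qquad(\mathrm{id},x_i)_*(x_i^*c\cap\eta_X),\quad i<k.
\end{equation}
Here $\eta\in A_*(\cF_{k-1})$, and $c$ is a polynomial in the Chern classes of $T_X$. Both must be independent of $X$. All constructions below are torus equivariant.

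\smallskip\noindent\textbf{Step 1: the last point is new.}
On $\cF_k\setminus\cD_k$ we have $\cV=(\cV/\cV_k)\times\oo$. So the forgetful morphism $q:\cF_k\to\cF_{k-1}$ identifies this open substack with $\cF_{k-1}$. Let $\eta$ be the restriction of $\alpha$ to it. Represent $\eta$ by a cycle $\mathfrak z$ on a vector bundle $\mathcal G$ over $\cF_{k-1}$. By homotopy invariance, the closure $\overline{\mathfrak z}$ of $\mathfrak z$ in $q^*\mathcal G$ defines a class $\overline\eta\in A_*(\cF_k)$.

The morphism $\rho$ is an isomorphism over the complement of the universal subscheme, and there it identifies $\overline{\mathfrak z}_X$ with $\mathfrak z_X\times X$. Neither cycle has a component lying over the universal subscheme. For the first, this holds because closure commutes with smooth pullback. For the second, it holds because $n\ge1$. Hence $\rho_*\overline\eta_X=\eta_X\times[X]$.

By excision, $\alpha-\overline\eta$ is a sum of classes pushed forward from the $\cD_{ik}$. We may therefore assume that $\alpha\in A_*(\cD_{ik})$ for one $i<k$.

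\smallskip\noindent\textbf{Step 2: the last point equals $x_i$.}
The stack $\cD_{ik}$ parametrizes an algebra $A$ in $\cF_{k-1}$ together with a square-zero extension $0\to L\to A'\to A\to0$. Here $L$ is a line bundle on which $A$ acts through $\chi_i$. Let $\fm\subset A$ and $\fm'\subset A'$ be the kernels of $\chi_i$. They are locally free. We compare two cones.

Let $Z\subset\Sym^2\fm^\vee$ be the cone over $\cF_{k-1}$ of symmetric forms $\omega$ satisfying $\omega(ab,c)=\omega(a,bc)$. A linear splitting of $\fm'\to\fm$ turns an extension into such a form with values in $L$, and conversely. So $[Z/\Gm]\to\cD_{ik}$ is the affine bundle of splittings.

Let $\mathcal I$ be the universal ideal on $X_{k-1}\times X$, and let $C=\Spec\Sym((\mathrm{id},x_i)^*\mathcal I)$, a cone over $X_{k-1}$. By pushout, a map $\mathcal I\to L$ is the same as an extension $A'$ together with a morphism $\Spec A'\to X$ extending the given embedding of $\Spec A$. So $[C/\Gm]\to\cD_{ik}$ is smooth. The morphism $\Spec A'\to X$ is an embedding exactly when $\mathcal I\to L$ is surjective. Hence $\PP(C)$ is the preimage of $\cD_{ik}$ in $X_k$.

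The fibre product of $[Z/\Gm]$ and $[C/\Gm]$ over $\cD_{ik}$ is $[\widetilde C/\Gm]$ for a cone $\widetilde C$ over $X_{k-1}$. The projection $\widetilde C\to C$ chooses a splitting, so it is a torsor under $\fm^\vee$. The projection $\widetilde C\to Z\times_{\cF_{k-1}}X_{k-1}$ chooses an extension of the embedding. As $X$ is smooth, it is a torsor under $x_i^*T_X$.

Let $\alpha_Z$ and $\alpha_C$ be the pullbacks of $\alpha$ to the two cones. They agree on $\widetilde C$, so Lemma \ref{lem:cone}(1) gives
\[
\sg(\alpha_C)=\frac{\big(e_\hbar(\fm^\vee)\cap\sg(\alpha_Z)\big)_X}{e_\hbar(x_i^*T_X)} .
\]
By Lemma \ref{lem:cone}(2), $\rho_*\alpha_X$ is obtained by applying $(\mathrm{id},x_i)_*$ to the coefficient of $\hbar^{-1}$. The numerator is pulled back from a Laurent series in $\hbar^{-1}$ over $A_*(\cF_{k-1})$ which does not depend on $X$. The result is therefore a finite sum of classes of the second kind in \eqref{eq:step}.
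\end{proof}

\begin{corollary}\label{cor:univ}
Fix $\ud$, $n$, $P$ and the ranks of the bundles $E$. There are polynomials $\gamma_k$ in the Chern classes of $T_X$ and the $E$ on $k$ factors, symmetric in the factors, such that
\[
\int_{[\NHilb^{\ud}(X)]^{\vir}}P=\sum_{k=1}^d\int_{X^k}\gamma_k .
\]
This holds for projective $X$, and equivariantly whenever the fixed locus of $X$ is proper.
\end{corollary}

\begin{proof}
By \eqref{eq:lift} we may integrate over $(\Pi\cap\zeta)_X$ on $X_m$. There $E^{[p]}$ has a filtration with quotients $x_l^*E\otimes\cL_l$, $w(l)\le p$. So $P$ is a polynomial in the $z_l$ with coefficients pulled back along $\mathbf x$. Apply Proposition \ref{prop:univ} to the product of $\Pi\cap\zeta$ with each monomial in the $z_l$, and symmetrize.
\end{proof}

\subsection{The two-point term}
Let $X$ be two copies of $\A^n$ as in Setup \ref{set:fixed}. Let the bundles $E$ be trivial on each copy, with further independent weights $\theta'$ and $\theta''$. Let $I^\circ$ be the contribution to the integral of $P$ from the flags for which $\xi_r$ meets both copies. We write $\beta_2^{\mathrm{op}}$ for $\beta_2$ with the two sets of variables exchanged.

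\begin{prop}\label{prop:two}
The first formula in \eqref{eq:closed} holds, and $\eps'(0)\eps''(0)\,I^\circ=\beta_2+\beta_2^{\mathrm{op}}$.
\end{prop}

\begin{proof}
Consider an enumerated fixed point meeting both copies, with monomial $0$ on the first copy. Let $b$ be the number of the constant monomial on the second copy, and put $p=w(b)$. The other monomials on the second copy form a subset $S\subset J_b$. We call $(b,S)$ the \emph{type}.

If $p\ge1$, the monomials of level less than $p$ form a fixed point $\lambda^<$ for the vector $(d_0,\dots,d_{p-1})$ on the first copy. By \eqref{eq:Tvir} and \eqref{eq:Xib},
\begin{equation}\label{eq:Ttwo}
T_\lambda^{\vir}=T^{\vir}_{\lambda^<}+\sum_{w(l)\ge p}t^{-u_l}\left(T_{(l)}-U'_{w(l)}-2\Lambda^2U'_{w(l)}-\Lambda^2U'_{w(l)}\cdot U'_{w(l)}\right)\Big|_{z=u},
\end{equation}
where the first term is absent if $p=0$.

The zero weight has multiplicity at most $0$ in $T^{\vir}_{\lambda^<}$. Each $l\in J_b$ contributes the zero weight $u_l-u_l$ with multiplicity $-1$. The term $t^{-u_l}T_{(l)}$ contains the zero weight only if monomial $l$ is a coordinate, and then exactly once. So $\lambda$ can contribute only if all the monomials $l\in J_b$ are coordinates, and in that case these zero weights cancel in pairs. Conversely, any $\lambda^<$ and any choice of distinct coordinates not in $\lambda^<$, on the copies prescribed by $S$, give a fixed point of type $(b,S)$.

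For $N\ge4$ and generic $s',s''$ near $1$, consider
\[
I_{b,S}=\oint_{\Gamma_N}\frac{P_{S\cup\{b\}}|_{z_b=0}\,K^<h_b\,d\uz}{\prod_{l\in S}\eps''(z_l)\prod_{l\notin S\cup\{b\}}\eps'(z_l)} .
\]
In a variable $z_l$ with $l\in J_b$, the only poles are the roots of $\eps'$ or $\eps''$. Integrating it therefore sums over the coordinates on the prescribed copy, and divides by the product of the non-zero weights of $t^{-u_l}T_{(l)}$. If $p\ge1$, apply Proposition \ref{prop:contour} to the remaining variables. It gives $\eps'(0)$ times the sum over the enumerated $\lambda^<$, with weights $e(-T^{\vir}_{\lambda^<})$.

Terms in which a coordinate is repeated vanish, because $h_b$ contains the corresponding difference $z_j-z_l$. Comparing with \eqref{eq:Ttwo}, we find
\[
I_{b,S}=\eps'(0)\eps''(0)\sum P|_\lambda\,e(-T_\lambda^{\vir}),
\]
where the sum runs over the enumerated fixed points of type $(b,S)$.

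A fixed point for which $\xi_0$ meets the first copy has exactly $|W|$ enumerations with monomial $0$ on that copy. If $\xi_0$ meets both copies, that is, if $p=0$, the fixed point is counted again after exchanging the copies. With $\kappa$ as in Lemma \ref{lem:Kb}, it follows that $\eps'(0)\eps''(0)I^\circ=\beta+\beta^{\mathrm{op}}$, where
\[
\beta=\frac1{|W|}\sum_{b,S}2^{-\kappa}I_{b,S}=\frac1{|W|}\sum_b\oint_{\Gamma_N}\Phi_bK_b\,d\uz .
\]
The second equality is Lemma \ref{lem:Kb}. The first shows that $\beta$ does not depend on $N\ge4$.

Finally, \eqref{eq:R} gives $K_b=\sum_{\sigma\in W}\sigma(R_{\sigma^{-1}b})$, and $\sigma(\Phi_b)=\Phi_{\sigma b}$ by definition. So $\beta=\sum_b\oint_{\Gamma_N}\Phi_bR_b\,d\uz$. For large $N$ this equals $\beta_2$ by Lemma \ref{lem:contour}.
\end{proof}

\subsection{The residue formula}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The statement about the support is Corollary \ref{cor:support}. We determine the polynomials $\gamma_k$ of Corollary \ref{cor:univ}.

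Let $X$ be a union of $k$ copies of $\A^n$, where all weights of $T_X$ and of the $E$ are independent. Let $e_c$ be the product of the tangent weights of copy $c$. Let $I_k^\circ$ be the contribution of the flags meeting every copy. Inclusion--exclusion over the subsets of the copies gives
\[
I_k^\circ=\sum_{j=k}^d\ \sum_{c:\{1,\dots,j\}\twoheadrightarrow\{1,\dots,k\}}\frac{\gamma_j(c(1),\dots,c(j))}{e_{c(1)}\cdots e_{c(j)}},
\]
where the $i$-th factor of $\gamma_j$ is evaluated at the weights of copy $c(i)$.

For $k\ge3$ we have $I_k^\circ=0$ by Corollary \ref{cor:support}. Descending induction from $k=d$ shows that $\gamma_k=0$ for $k\ge3$. For $k=2$, Proposition \ref{prop:two} now gives $2\gamma_2=\beta_2+\beta_2^{\mathrm{op}}$. So $\gamma_2$ and $\beta_2$ have the same integral over $X\times X$ and the same restriction to the diagonal. For $k=1$, comparison with \eqref{eq:affine} then gives $\gamma_1=\beta_1$.

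This proves the integration formula. The first formula in \eqref{eq:closed} was shown in Proposition \ref{prop:two}. The second follows from \eqref{eq:affine} and Theorem \ref{thm:A}.
\end{proof}

\begin{exmp}
Let $X$ be a smooth projective curve of genus $g$, and take $\ud=(3)$ and $P=1$. With $R$ as in Example \ref{ex:three} we have $R_1=\frac23z_2^2$ and $R_2=\frac13z_1^2$. Hence $\beta_1=9s'$ and $\beta_2=\frac12(s'^2+s''^2)$, and
\[
\deg[\Hilb^3(X)]^{\vir}=9(2-2g).
\]
As a check, the stack $\cB_{(3)}$ is smooth, and its excess bundle has Euler class $(2z_1+z_2)(z_1+2z_2)(z_1+z_2)$. On $\Hilb^3(\PP^1)=\PP^3$ both roots equal the hyperplane class, which gives degree $18$.
\end{exmp}

\end{document}
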